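\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\eps}{\epsilon}

\title{Commensurability of Deligne--Mostow Monodromy Groups beyond the Discrete Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu and Zheng sorted the $104$ Deligne--Mostow lattices into $38$ commensurability classes. We extend the classification to monodromy groups which need not be discrete. For every $n\geq 4$ and every denominator, we classify the Deligne--Mostow groups in $\PU(1,n)$ with rational weights and a cusp: the conformal class of the Hermitian form is a complete invariant. This is false for $n=2,3$. We also construct, in each dimension $n$, pairs of conjugate groups depending on $n-2$ real parameters. Continuous families were previously known only for $n\leq 3$. Finally, outside finitely many hyperplanes in each dimension, rational weights are determined by the commensurability class.
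\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The subject of this paper is the commensurability problem for Deligne--Mostow monodromy groups in $\PU(1,n)$, with no discreteness assumption. Yu--Zheng \cite{YZ} solved the problem for the finitely many lattices. We solve it for all groups with rational weights and a cusp when $n\geq4$, see Theorem \ref{thm:main}. We also find continuous families of relations in every dimension $n\geq3$, and show that generic rational weights admit no relation.

A \emph{Deligne--Mostow tuple} is a tuple $\mu=(\mu_1,\dots,\mu_{n+3})$ of real numbers in $(0,1)$ with sum $2$. We always assume $n\geq2$. Its monodromy group $\Gamma_\mu\subset\PU(1,n)$ was studied in \cite{DM86}. By Deligne--Mostow \cite{DM86}, Mostow \cite{Mos86,Mos88} and Thurston \cite{Thu}, exactly $104$ rational tuples, up to order, give discrete groups, and these groups are lattices. We write $\mu\sim\nu$ when some conjugate of $\Gamma_\mu$ meets $\Gamma_\nu$ in a subgroup of finite index in both. The non-arithmetic lattices were classified by Sauter \cite{Sau}, Deligne--Mostow \cite{DM93}, Kappes--M\"oller \cite{KM} and McMullen \cite{McM17}. Adding the arithmetic ones gives the following.

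\begin{thm}[Yu--Zheng \cite{YZ}]
There are exactly $38$ commensurability classes among the $104$ Deligne--Mostow lattices.
\end{thm}

For non-discrete groups, the known relations with real parameters are those of Sauter and Deligne--Mostow for $n=2$, and two one-parameter families for $n=3$ found in \cite{YZ}. They come from algebraic correspondences and lead to hypergeometric identities \cite{WYZ}. Our first result shows that continuous families exist in all higher dimensions.

\begin{thm}\label{thm:real}
Let $\lambda$ be a tuple of $n+1$ positive real numbers with sum $1$, and let $p\geq5$ be a prime. Suppose that two entries $b,b'$ of $\lambda$ are rational with denominator $2p$ in lowest terms. Then the monodromy groups of $(\lambda,b,1-b)$ and $(\lambda,b',1-b')$ are conjugate in $\PU(1,n)$.
\end{thm}

For example,
\[
\Big(\frac1{10},\frac9{10},\frac1{10},\frac3{10},a_1,\dots,a_{n-1}\Big)\sim
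\Big(\frac3{10},\frac7{10},\frac1{10},\frac3{10},a_1,\dots,a_{n-1}\Big)
\]
for all positive real numbers $a_i$ with sum $3/5$.

We turn to the classification. For rational $\mu$ with least common denominator $d$, put $K_\mu=\QQ(\zeta_d)$. We say that $\mu$ \emph{has a cusp} if some of its weights add up to $1$. For a lattice this means that the ball quotient is not compact. There are infinitely many rational tuples with a cusp in each dimension. Our main theorem is the following, where $\{x\}$ is the fractional part of $x$.

\begin{thm}\label{thm:main}
Let $n\geq4$, and let $\mu,\nu$ be rational Deligne--Mostow tuples of length $n+3$, each with a cusp. Then $\mu\sim\nu$ if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] $K_\mu=K_\nu$. Call this field $K$, and put $F=K\cap\RR$.
\item[(b)] For every integer $k$ prime to the denominators of $\mu$ and $\nu$,
\[
\Big|\sum_i\big(\{k\mu_i\}-\tfrac12\big)\Big|=\Big|\sum_i\big(\{k\nu_i\}-\tfrac12\big)\Big|.
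\]
\item[(c)] If $n$ is odd, then $\prod_i\sin(\pi\mu_i)/\prod_i\sin(\pi\nu_i)$ lies in $N_{K/F}(K^\times)$.
\end{enumerate}
The same statement is false for $n=2$ and for $n=3$.
\end{thm}

Conditions (a)--(c) say that the Hermitian forms of $\mu$ and $\nu$ are conformal. Yu--Zheng proved that this is always necessary, and that it is sufficient for arithmetic lattices. Sufficiency in Theorem \ref{thm:main} comes from the next result. We say that $\mu$ has \emph{arithmetic monodromy} if $\Gamma_\mu$ has finite index in the projective image of the unitary group of its Hermitian form over $\ZZ[\zeta_d]$. This does not require discreteness in $\PU(1,n)$.

\begin{thm}\label{thm:arith}
For $n\geq4$, every rational Deligne--Mostow tuple with a cusp has arithmetic monodromy.
\end{thm}

The bound is optimal, since non-arithmetic Deligne--Mostow lattices with cusps exist for $n=2,3$. Arithmeticity questions for these representations were raised by McMullen \cite{McM13}. Venkataramana \cite{Ven14} proved arithmeticity for more than $2d$ branch points with exponents prime to $d$, a range containing no Deligne--Mostow tuple. The closest earlier result is that of Menet--Nguyen \cite{MN}. It treats a cusp under coprimality hypotheses which, roughly speaking, make the weights on one side of the cusp generate the whole field $K_\mu$.

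We take from these papers the plan of filling out two opposite unipotent radicals. The obstacle is that braids on one side of a cusp give only translations defined over the field generated by that side, and this field can have arbitrarily large index in $K_\mu$. We construct further elements of the cusp stabilizer which multiply translations by the missing roots of unity. If one side has infinite monodromy, they are commutators. Otherwise they come from identities between powers of complex reflections.

Our last result needs no cusp.

\begin{thm}\label{thm:generic}
For each $n\geq2$ there is a finite union $Z_n$ of affine hyperplanes of $\{\sum\mu_i=2\}$ with the following property. If $\mu,\nu$ are rational Deligne--Mostow tuples, $\mu\notin Z_n$ and $\mu\sim\nu$, then $\nu$ is a permutation of $\mu$.
\end{thm}

Consider the tuples with entries in $\frac1d\ZZ$, up to order, as $d\to\infty$. If $n$ is fixed, Theorem \ref{thm:generic} applies to a proportion tending to $1$. If all $n$ are counted together, Theorem \ref{thm:main} does, because almost all partitions of $2d$ have a subsum equal to $d$ \cite{ES}. We do not obtain a classification of all rational tuples. For tuples in $Z_n$ which have no cusp or have $n\leq3$, the problem is left open in general.

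\medskip
\noindent{\it Organization:} Section \ref{sec:prelim} fixes a matrix model and states the results we quote. Relations come first, with the proof of Theorem \ref{thm:real} in \S\ref{sec:real}. We prove Theorem \ref{thm:arith} in \S\ref{sec:cusp}. Invariants are used in \S\ref{sec:class} and \S\ref{sec:generic} to prove Theorems \ref{thm:main} and \ref{thm:generic}. Some resulting relations are listed in \S\ref{sec:list}.

\section{Preliminary Results}\label{sec:prelim}

\subsection{A Matrix Model for Deligne--Mostow Theory}
Put $N=n+3$ and $\alpha_i=e^{2\pi\sqrt{-1}\mu_i}$. For $I\subset\{1,\dots,N\}$ put $\alpha_I=\prod_{i\in I}\alpha_i$. On $\CC^N$, with standard basis $\eps_i$, define
\[
\ell(x)=\sum_ix_i,\qquad (x,y)=\sum_i\frac{x_i\bar y_i}{1-\alpha_i}+\sum_{i>j}x_i\bar y_j .
\]
We have $(x,y)+\overline{(y,x)}=\ell(x)\overline{\ell(y)}$, so the form is skew-Hermitian on $\ker\ell$. Let $V_I=\CC^I\cap\ker\ell$ and
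\[
r_I=\sum_{j\in I}(1-\bar\alpha_j)\Big(\prod_{i\in I,\ i<j}\bar\alpha_i\Big)\eps_j .
\]
Telescoping gives
\[
\ell(r_I)=1-\bar\alpha_I,\qquad (x,r_I)=\ell(x)\quad\text{for }x\in\CC^I .
\]
The Gram matrix on $\CC^I$ is triangular and invertible, so the radical of $V_I$ is $V_I\cap\CC r_I$. Set $V=\ker\ell/\CC r_{\{1,\dots,N\}}$. For $i<j$ put $\gamma_{ij}=\eps_j-\eps_i$ and
\[
T_{ij}x=x-(1-\alpha_i)(1-\alpha_j)(x,\gamma_{ij})\gamma_{ij}.
\]
The map $T_{ij}$ preserves $\ell$ and the form on $\CC^N$, and it lies in $\GL_N(\ZZ[\alpha_i^{\pm1},\alpha_j^{\pm1}])$. Moreover
\[
(\gamma_{ij},\gamma_{ij})=\frac{1-\alpha_i\alpha_j}{(1-\alpha_i)(1-\alpha_j)},\qquad T_{ij}\gamma_{ij}=\alpha_i\alpha_j\gamma_{ij}.
\]

This is the usual description of the monodromy by the Gassner representation, see \cite{DM86}, \cite{Ven14} and \cite[\S7.2]{YZ}. The vectors $\gamma_{i,i+1}$ have the intersection numbers and the linear relation computed in the last reference, so $V$ is the Deligne--Mostow space. The vector $\gamma_{ij}$ is the class of the standard arc between the $i$th and $j$th points, and $T_{ij}$ is the pure braid generator along that arc. Thus $\Gamma_\mu$ is the projective image of the group $G\subset\GL(V)$ generated by the $T_{ij}$. Placing the last point at infinity shows that the $T_{ij}$ with $j<N$ already generate $\Gamma_\mu$. Permuting the weights changes $\Gamma_\mu$ only by conjugation.

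Let $G_I$ be generated by the $T_{ij}$ with $i,j\in I$. It fixes every vector orthogonal to $V_I$, in particular $r_I$ and the $\eps_k$ with $k<\min I$ or $k>\max I$. The full twist $D_I\in G_I$ acts on $V_I$ as the scalar $\alpha_I$. Hence
\begin{equation}\label{eq:twist}
D_Ix=\alpha_I\big(x-\ell(x)r_I\big)\qquad\text{for }x\in\CC^I,
\end{equation}
first when $\alpha_I\neq1$, and then in general by continuity.

\subsection{Cusps}\label{sub:cusps}
Suppose that $\mu$ has a cusp. Order the weights so that those in $S=\{1,\dots,m\}$ add up to $1$. We call $S$ and its complement $S'$ the \emph{halves}. The vector $e=r_S=-r_{S'}$ of $V$ is isotropic, and $(x,e)=\sum_{i\in S}x_i$. There is an orthogonal decomposition into nondegenerate spaces
\[
W:=e^\perp/\CC e=W_S\oplus W_{S'},\qquad W_I=V_I/\CC e,\qquad \dim W_I=|I|-2 .
\]
The isometries of $V$ which fix $e$ and act trivially on $W$ are the maps
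\[
u(w,z)x=x+(x,e)w+\big((x,w)+z(x,e)\big)e,\qquad w\in e^\perp,\quad z-\bar z=(w,w).
\]
The class of $w$ in $W$ is the \emph{translation part} of $u(w,z)$. It is additive under composition. By \eqref{eq:twist} we have $D_S=u(0,-1)$. If $g$ is an isometry with $ge=\chi e$, then
\begin{equation}\label{eq:conj}
g\,u(w,z)\,g^{-1}=u(\bar\chi\,gw,|\chi|^2z).
\end{equation}
We also have
\begin{equation}\label{eq:comm}
[u(w,z),u(w',z')]=u\big(0,2\,\mathrm{Re}\,(w',w)\big).
\end{equation}

\begin{lem}\label{lem:hom}
Let $I$ be a half with $|I|\geq3$, first index $i_0$ and last index $i_1$. For $i\in I$, the element $\delta_i=D_{I\setminus\{i\}}$ acts on $W_I$ as the scalar $\bar\alpha_i$. The commutator $[\delta_{i_0},\delta_{i_1}]$ has the form $u(w,z)$, with nonzero translation part $\pm(1-\bar\alpha_{i_0})(1-\bar\alpha_{i_1})\gamma_{i_0i_1}$.
\end{lem}

\begin{proof}
All coordinates of $r_I$ indexed by $I$ are nonzero. So $V_{I\setminus\{i\}}\to W_I$ is an isomorphism, and $\gamma_{i_0i_1}\neq0$ in $W_I$. This proves the first assertion. On the affine hyperplane $\ell=1$ of $\CC^I/\CC r_I$, the maps $\delta_{i_0},\delta_{i_1}$ are homotheties with centers $\eps_{i_0},\eps_{i_1}$ and ratios $\bar\alpha_{i_0},\bar\alpha_{i_1}$. Their commutator is the stated translation.
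\end{proof}

\subsection{Unipotent Generators and Finite Monodromy}
We quote three results.

\begin{thm}[Vaserstein \cite{Vas}, see also \cite{Lie}]\label{thm:vas}
Let $k\neq\QQ$ be a totally real number field and $\mathfrak a\subset\calO_k$ a nonzero ideal. The upper and lower elementary matrices with off-diagonal entry in $\mathfrak a$ generate a subgroup of finite index in $\SL_2(\calO_k)$. It is the whole group if $\mathfrak a=\calO_k$.
\end{thm}

\begin{thm}[Raghunathan, Venkataramana, see {\cite[\S2]{Ven14}}]\label{thm:rv}
Let $\mathbf G$ be an absolutely almost simple isotropic group over a number field $k$, whose ranks at the archimedean places add up to at least $2$. Let $\mathbf U^\pm$ be the unipotent radicals of two opposite proper parabolic $k$-subgroups. A subgroup of $\mathbf G(\calO_k)$ which meets both $\mathbf U^\pm(\calO_k)$ in subgroups of finite index has finite index in $\mathbf G(\calO_k)$.
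\end{thm}

The projective action of $G_S$ on $W_S$ is the monodromy attached to the smaller tuple $(\mu_i)_{i\in S}$ of sum $1$. The classification of finite monodromy groups gives the following.

\begin{thm}[{\cite{Bod}, \cite[\S2.3]{CM}}]\label{thm:finite}
If $|S|\geq5$ and $G_S$ has finite image in $\GL(W_S)$, then the weights in $S$ are, up to order, $(\frac16,\frac16,\frac16,\frac16,\frac13)$ or $(\frac16,\frac16,\frac16,\frac16,\frac16,\frac16)$.
\end{thm}

\section{Commensurability Relations with Real Weights}\label{sec:real}
In this section we prove Theorem \ref{thm:real}. Put $m=n+1$, $\mu=(\lambda,b,1-b)$ and $\nu=(\lambda,b',1-b')$. We may assume $\lambda_1=b'$ and $\lambda_m=b$. Let $\beta=\alpha_m$, $\beta'=\alpha_1$, $\calO=\ZZ[\beta]=\ZZ[\zeta_p]$ and $\calO^+=\calO\cap\RR$. The numbers $-\beta$, $-\beta'$ and $\beta\beta'$ are primitive $p$th roots of unity, the last because $b+b'<1$. The numbers $1-\beta$ and $1-\beta'$ are units.

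The map $x\mapsto x-\ell(x)\eps_{m+1}$ identifies $\CC^m$ with the space $V$ of $\mu$. The form becomes
\[
(x,y)_\beta=(x,y)+\frac{\beta}{1-\beta}\,\ell(x)\overline{\ell(y)} .
\]
For $\nu$ we get $(\cdot,\cdot)_{\beta'}$ in the same way. The vector $e$ and the action of $G_S$ on $\CC^m$ depend only on $\lambda$. For $i=1,m$ let $\Lambda_i=\calO e\oplus\calO\eps_i$. For either form, the Gram matrix of $e,\eps_1,\eps_m$ has entries in $\calO$, and $\Lambda_i$ is unimodular with orthogonal complement $V_{S\setminus\{i\}}$.

\begin{lem}\label{lem:real1}
The group $G_S$ contains the maps $u(0,z)\colon x\mapsto x+z\ell(x)e$ for all $z\in\calO^+$. It also contains an element carrying $\Lambda_m$ to $\Lambda_1$.
\end{lem}

\begin{proof}
Use the form $(\cdot,\cdot)_\beta$. Both $\Lambda_1$ and $\Lambda_m$ are orthogonal direct summands of $\Lambda=\Lambda_1+\Lambda_m$. For $i=1,m$, the map $\delta_i$ fixes $\Lambda_i$ and is the scalar $\bar\alpha_i$ on its orthogonal complement. Hence $\Delta=\langle\delta_1,\delta_m\rangle$ preserves $\Lambda$. Write $\Lambda=\Lambda_m\oplus\calO w$ orthogonally, with $w\in\eps_1-\eps_m+\calO e$.

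Consider the additive group of those $a$ for which $\Delta$ contains some $u(aw,z)$. It contains a unit of $\calO$ by Lemma \ref{lem:hom}, and is stable under $\bar\beta$ by \eqref{eq:conj}. So it contains $\calO$. An element $u(w,z)\in\Delta$ sends $\eps_m$ to $\eps_m+w+ze\in\Lambda$. Thus $z\in\calO$, and this element carries $\Lambda_m$ to $\Lambda_1$.

For $x\in\calO^+$, apply \eqref{eq:comm} to the translation parts $w$ and $\beta xw$. We obtain $u(0,x\varpi)\in G_S$, where
\[
\varpi=(\beta-\bar\beta)(w,w)_\beta=\frac{(\beta-\bar\beta)(1-\beta\beta')}{(1-\beta)(1-\beta')}.
\]
This real number is a unit times $(1-\zeta_p)^2$, so $\calO^+/\varpi\calO^+=\mathbb F_p$. Since also $u(0,-1)=D_S\in G_S$, we get every $z\in\ZZ+\varpi\calO^+=\calO^+$.
\end{proof}

Let $U_\beta(\Lambda_i)$ be the group of isometries of $(\cdot,\cdot)_\beta$ which preserve $\Lambda_i$, fix its orthogonal complement pointwise, and have determinant a $p$th root of unity. Define $U_{\beta'}(\Lambda_i)$ likewise.

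\begin{lem}\label{lem:real2}
The group $\Gamma_\mu$ is the projective image of $\langle G_S,U_\beta(\Lambda_m)\rangle$. The group $\Gamma_\nu$ is that of $\langle G_S,U_{\beta'}(\Lambda_1)\rangle$.
\end{lem}

\begin{proof}
The reflection $T_{m,m+1}$ has eigenvalue $\beta^2$. So $\sigma=T_{m,m+1}^{(p+1)/2}$ has eigenvalue $-\beta$, and
\[
\sigma^2=T_{m,m+1},\qquad \sigma x=x-(1-\beta)(x,\eps_m)_\beta\,\eps_m .
\]
For $k<m$ we find $\sigma(\eps_k-\eps_m)=\eps_k$. As $\alpha_m=\alpha_{m+1}$, this gives $\sigma T_{km}\sigma^{-1}=T_{k,m+1}$. Hence $G_S$ and $\sigma$ generate $\Gamma_\mu$.

The isotropic vectors $e$ and $f=\sigma e/(1-\beta)=\eps_m+e/(1-\beta)$ form a basis of $\Lambda_m$ with $(f,e)_\beta=1$. In this basis, the elements of $U_\beta(\Lambda_m)$ of determinant $1$ form $\SL_2(\calO^+)$. The maps $u(0,z)$ and $\sigma u(0,z)\sigma^{-1}$ with $z\in\calO^+$ give all its elementary matrices, which generate it by Theorem \ref{thm:vas}. Finally $\sigma\in U_\beta(\Lambda_m)$ has determinant $-\beta$. Therefore $\langle G_S,\sigma\rangle=\langle G_S,U_\beta(\Lambda_m)\rangle$.

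For $\nu$, take $\sigma'=T_{1,m+1}^{(p+1)/2}$. Then $\sigma'\eps_k=\eps_k-\eps_1$ for $1<k\leq m$, and $\sigma'e=e+(1-\beta')\eps_1$. The same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
The number $y=\frac1{1-\beta'}-\frac1{1-\beta}\in\calO$ is purely imaginary. Put $c=-y/(1-\beta)\in\calO$, so that $\bar c-c=y$. The map $\phi(x)=x+c\,\ell(x)e$ then satisfies $(\phi x,\phi x')_\beta=(x,x')_{\beta'}$. It commutes with $G_S$ and preserves $\Lambda_1$. Hence it conjugates $\langle G_S,U_{\beta'}(\Lambda_1)\rangle$ to $\langle G_S,U_\beta(\Lambda_1)\rangle$. The latter equals $\langle G_S,U_\beta(\Lambda_m)\rangle$ by Lemma \ref{lem:real1}. Now apply Lemma \ref{lem:real2}.
\end{proof}

\section{Monodromy at a Cusp}\label{sec:cusp}
In this section $\mu$ is rational and has a cusp. We put $K=K_\mu$ and regard the spaces of \S\ref{sec:prelim} as vector spaces over $K$. Every subfield $E\subset K$ is stable under complex conjugation. We write $E^+=E\cap\RR$ and $F=K^+$.

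\subsection{The Field of Multipliers}
Let $U$ be the group of elements $u(w,z)$ of $G$, and let $L\subset W$ be the $\QQ$-span of their translation parts. For a half $I$ with $|I|\geq3$, let $d_I$ be the least common denominator of its weights, and $K_I=\QQ(\zeta_{d_I})$. The weights are not all $\frac12$, so $K_I$ is not real. Let $W_I^0\subset W_I$ be the $K_I$-span of the $\gamma_{ij}$ with $i,j\in I$. It is a $K_I$-form of $W_I$. Define
\[
E_I=\{c\in K\mid c(L\cap W_I)\subset L\cap W_I\}.
\]
This is a $\QQ$-subalgebra of $K$, hence a field.

\begin{lem}\label{lem:field}
Let $I$ be a half with $|I|\geq3$.
\begin{enumerate}
\item The group $G_I$ acts absolutely irreducibly on $W_I$, and $K_I\subset E_I$.
\item The translation parts of $G_I\cap U$ span $W_I^0$ over $\QQ$.
\item If $g\in G$ satisfies $ge=\chi e$ and $gW_I=W_I$, then the matrix of $\bar\chi g|_{W_I}$ in a basis of $W_I^0$ has entries in $E_I$.
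\item The group $G$ contains $u(0,z)$ for all $z$ in a nonzero ideal of $\calO_{E_I^+}$. The group $G_I$ contains $u(0,z)$ for all $z$ in a nonzero ideal of $\calO_{K_I^+}$.
\end{enumerate}
\end{lem}

\begin{proof}
By nondegeneracy, a nonzero invariant subspace of $W_I\otimes\CC$ is not orthogonal to some $\gamma_{i,i+1}$. Applying $T_{i,i+1}-1$ shows that it contains this vector. Consecutive vectors $\gamma_{i,i+1}$ are not orthogonal, so it contains all of them. By Lemma \ref{lem:hom} and Burnside's theorem, the image of $G_I$ spans $\End_{K_I}(W_I^0)$ over $\QQ$. With \eqref{eq:conj} this gives (1).

The span in (2) is a $G_I$-invariant subspace of $W_I^0$, and it is nonzero by Lemma \ref{lem:hom}. So it is all of $W_I^0$.

The ring of $K$-linear endomorphisms of $W_I$ preserving $L\cap W_I$ contains the matrix units of $\End_{K_I}(W_I^0)$. It is therefore the matrix ring over $E_I$. It contains $\bar\chi g|_{W_I}$ by \eqref{eq:conj}, which proves (3).

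For (4), let $w$ run over $W_I^0$ and $w'$ over $E_IW_I^0\subset L$. Then $2\,\mathrm{Re}\,(w',w)$ runs over $E_I^+$. By \eqref{eq:comm}, each element of $E_I^+$ has a positive integer multiple $z$ with $u(0,z)\in G$. Apply this to an integral basis. The argument for $G_I$ is the same, using (2).
\end{proof}

\begin{lem}\label{lem:units}
Let $I$ be a half with $|I|\geq3$. If $(ge,e)\in E_I^\times$ for some $g\in G$, then $L$ is stable under multiplication by $E_I^+$.
\end{lem}

\begin{proof}
We may assume $k=E_I^+\neq\QQ$. Put $c=(ge,e)$ and $f=ge/c$. The maps $u(0,z)$ and $gu(0,z)g^{-1}$ fix $\langle e,f\rangle^\perp$. In the basis $e,f$ they are the upper and lower elementary matrices with entries $z$ and $-|c|^2z$. By Lemma \ref{lem:field}(4) and Theorem \ref{thm:vas}, the group $G$ contains $\mathrm{diag}(\eta,\eta^{-1})$ for all $\eta$ in a subgroup of finite index of $\calO_k^\times$. These elements act trivially on $W$, so $\eta L=L$ by \eqref{eq:conj}. The units $\eta$ generate $k$, since a proper subfield of a totally real field has smaller unit rank.
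\end{proof}

\begin{prop}\label{prop:crit}
If $E_I=K$ for some half $I$ with $|I|\geq3$, then $\mu$ has arithmetic monodromy.
\end{prop}

\begin{proof}
If $F=\QQ$, the denominator of $\mu$ is $3$, $4$ or $6$. Then $\mu$ satisfies the half-integrality condition of \cite{Mos86}, so $\Gamma_\mu$ is a lattice. It lies in the image of the integral unitary group, which is discrete, and hence has finite index in it.

Suppose $F\neq\QQ$. Since $(T_{m,m+1}e,e)=(1-\alpha_m)(1-\alpha_{m+1})\neq0$, Lemma \ref{lem:units} shows that $L$ is an $F$-vector space. For each half $J$ with $|J|\geq3$, we get $E_J\supset FK_J=K$. Thus $L=W$. Together with Lemma \ref{lem:field}(4), this shows that $U$ has finite index in the integral points of the unipotent radical of the stabilizer of $Ke$ in $\SU(V)$. Conjugation by $T_{m,m+1}$ gives the same conclusion for an opposite parabolic subgroup. The group $\SU(V)$ has positive rank at each of the real places of $F$, and there are at least two. So Theorem \ref{thm:rv} applies. Finally, determinants of integral isometries are roots of unity in $K$, so the integral points of $\SU(V)$ have finite index in those of the unitary group.
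\end{proof}

It remains to prove $E_I=K$ for one half. The next three subsections provide the elements of $G$ that we need.

\subsection{Infinite Monodromy Case}
\begin{prop}\label{prop:inf}
If $G_S$ has infinite image in $\GL(W_S)$, then $E_S=K$.
\end{prop}

\begin{proof}
Fix $j\in S'$ and put $\beta=\alpha_j$. We show that $\beta\in E_S$. Let $\gamma=\gamma_{12}$, which is not isotropic because $\mu_1+\mu_2<1$. Direct substitution gives
\[
T_{2j}\gamma=\gamma_{1j}-\beta\gamma_{2j},\qquad (\gamma_{1j}-\beta\gamma_{2j},\gamma_{1j})=\frac1{1-\alpha_1}.
\]
Hence $Q=T_{1j}T_{2j}$ satisfies $Q\gamma=\beta\gamma$. Let $R$ be the complex reflection in $\gamma$ with eigenvalue $\beta$, which need not belong to $G$, and write $Q=RQ'$. Put
\[
A=\gamma_{1j}-c\gamma,\qquad c=\frac{(\gamma_{1j},\gamma)}{(\gamma,\gamma)}\in K_S .
\]
The isometry $Q'$ fixes $\gamma$, so the image of $Q'-1$ lies in $\langle\gamma_{1j},\gamma_{2j}\rangle\cap\gamma^\perp=KA$. Therefore $Q'x=x+c'(x,A)A$ for a constant $c'$, and $Q'$ commutes with every isometry fixing $A$. Let $H$ be the stabilizer of $A$ in $G_S$. We obtain
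\begin{equation}\label{eq:key}
gRg^{-1}R^{-1}=gQg^{-1}Q^{-1}\in G\qquad\text{for all }g\in H .
\end{equation}

We claim that the image of $H$ in $\GL(W_S)$ has finite index in that of $G_S$. The matrices of $G_S$ are integral over $K_S$ and fix $\eps_j$. So the vectors $gA-A$, for $g\in G_S$, lie in a finitely generated subgroup of $V_S\cap K_S^S$. An element of $G_S\cap U$ moves $gA$, modulo $Ke$, by minus its translation part. By Lemma \ref{lem:field}(2), the group $G_S\cap U$ has finitely many orbits on the image of $G_SA$ in $V/Ke$. If two points of $G_SA$ differ by $ze$, then $z$ lies in a fixed fractional ideal of $K_S$. Moreover $z$ is real, since the two points have the same norm. By Lemma \ref{lem:field}(4), the normal subgroup $G_S\cap U$ of $G_S$ therefore has finitely many orbits on $G_SA$. So $(G_S\cap U)H$ has finite index in $G_S$, which proves the claim.

Suppose that $H$ preserves the line $K\gamma\subset W_S$. Its eigenvalues on this line are integers of $K$ of absolute value $1$, hence roots of unity in $K$. Then the $G_S$-orbit of $\gamma$ in $W_S$ is finite. This orbit spans $W_S$, so $G_S$ has finite image, contrary to our assumption.

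Choose $g\in H$ with $g\gamma\notin K\gamma$ in $W_S$. There is $x\in W_S^0$ with $(x,\gamma)=0$ and $(x,g\gamma)\neq0$. The element \eqref{eq:key} fixes $e$, preserves $W_S$, and sends $x$ to
\[
x+(\beta-1)y,\qquad y=\frac{(x,g\gamma)}{(\gamma,\gamma)}\,g\gamma\in W_S^0\setminus\{0\}.
\]
Lemma \ref{lem:field}(3) gives $\beta\in E_S$.
\end{proof}

\subsection{Coprime Case}\label{sub:coprime}
Assume $|S|\geq3$. Fix $i\in S$ and $j\in S'$, and put
\[
t=\alpha_i,\quad\beta=\alpha_j,\quad\kappa=(1-t)(1-\beta),\quad v=\eps_i-\eps_j,\quad T=T_{ij},\quad X=TD_S.
\]
The maps $T$ and $D_S$ fix $\langle e,v\rangle^\perp\cong W$, and
\[
Te=e+\kappa v,\qquad Tv=t\beta v,\qquad D_Se=e,\qquad D_Sv=v-e .
\]
By Lemma \ref{lem:field}(3),
\begin{equation}\label{eq:eta}
g_1,g_2\in\langle T,D_S\rangle\ \text{ and }\ g_1e=\eta\,g_2e\quad\Longrightarrow\quad\eta\in E_S .
\end{equation}
On $\langle e,v\rangle$ the map $X$ has trace $t+\beta$ and determinant $t\beta$. Hence, for every integer $k$,
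\begin{align}
(1-t\beta)\,T^ke&=(1-t\beta)e+\kappa(1-t^k\beta^k)v,\label{eq:T}\\
(t-\beta)\,X^ke&=\big(t^k(1-\beta)-\beta^k(1-t)\big)e+\kappa(t^k-\beta^k)v.\label{eq:X}
\end{align}

\begin{prop}\label{prop:coprime}
If $|S|,|S'|\geq3$ and $\gcd(d_S,d_{S'})\leq2$, then $E_S=K$ or $E_{S'}=K$.
\end{prop}

\begin{proof}
We will choose $t\neq\pm1$. The gcd assumption then gives $t\neq\beta^{\pm1}$ for every $j\in S'$.

Suppose first that $d_S$ and $d_{S'}$ are odd. Take any $i,j$, and choose $k$ with $2k\equiv1\pmod{d_Sd_{S'}}$. Put $a=t^k$ and $c=\beta^k$, so that $a^2=t$ and $c^2=\beta$. Equations \eqref{eq:T} and \eqref{eq:X} become
\[
(1+ac)\,T^ke=(1+ac)e+\kappa v=(a+c)\,X^ke .
\]
So $(1+ac)/(a+c)\in E_S$. Since $a\in K_S$ and $a^2\neq1$, we get $c\in E_S$ and $\beta\in E_S$.

Otherwise, after exchanging the halves, $d_S$ is even. Since $\alpha_S=1$, at least two of the $\alpha_i$ with $i\in S$ have even order, and at most one of them equals $-1$. Choose $t\neq-1$ among them, of order $2q$. Take any $j\in S'$, and let $s$ be the order of $\beta$. There is an integer $k$ with
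\[
(t^k,\beta^k)=\pm(-t,1).
\]
Indeed, if $s$ or $q$ is odd, solve $k\equiv1+q\pmod{2q}$ and $k\equiv0\pmod s$. If both are even, then $s/2$ is odd, and we solve $k\equiv1\pmod{2q}$ and $k\equiv s/2\pmod s$. For this $k$ we find
\[
(t-\beta)\,X^ke=\mp(1-t\beta)\,T^ke .
\]
So $(1-t\beta)/(t-\beta)\in E_S$. Since $t\in K_S$ and $t^2\neq1$, again $\beta\in E_S$.
\end{proof}

\subsection{Case of Two Weights $1/6$}
Put $\zeta=e^{\pi\sqrt{-1}/3}$ and $\omega=\zeta^2$. We use the identities $\zeta+\bar\zeta=1$ and $\bar\zeta=-\omega$.

\begin{prop}\label{prop:six}
If $\mu_1=\mu_2=\frac16$ and $|S'|=2$, then $E_S=K$.
\end{prop}

\begin{proof}
The two numbers $\alpha_j$ with $j\in S'$ are inverse to each other. It suffices to show that one of them lies in $E_S$.

Suppose first that they have odd order. The two numbers $\zeta\alpha_j$ have even order and product $\omega$, so one of them has order divisible by $6$. Take this $j$ and $i=1$ in \S\ref{sub:coprime}, and choose $k$ with $(\zeta\beta)^k=\zeta$. We have $D_STe=(1-\kappa)e+\kappa v$ and $(1-\zeta)(1-\kappa)=1-\zeta\beta$. So \eqref{eq:T} reads
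\[
(1-\zeta\beta)\,T^ke=(1-\zeta)\,D_STe .
\]
By \eqref{eq:eta} we get $\beta\in E_S$.

Suppose now that they have even order. In the same way, we can choose $j\in S'$ so that, with $\beta=\alpha_j$, the order of $\tau=\bar\omega\beta$ is divisible by $6$. Choose $k$ with $\tau^k=\zeta$. Let $J=\{3,\dots,m\}$, so that $\alpha_J=\bar\omega$. For the rest of the proof put
\[
\gamma=\gamma_{12},\qquad h=\frac{r_J}{1-\omega},\qquad v=h-\eps_j,\qquad\kappa=(1-\bar\omega)(1-\beta).
\]
Then $(v,e)=1$ and $(v,v)=(1-\tau)/\kappa$. The subspaces $\langle e,v\rangle$, $K\gamma$ and $V_J$ are mutually orthogonal. The twist $\Theta=D_{J\cup\{j\}}$ is the scalar $\tau$ on $V_J\oplus Kv$ and the identity on its orthogonal complement. Thus it preserves $V'=\langle e,v,\gamma\rangle$, and acts there as the reflection in $v$ with eigenvalue $\tau$.

The definition of $r_S$ gives $e=(1-\bar\omega)(\eps_1-h)+\gamma$ and $r_{S\setminus\{1\}}=\zeta(e-\zeta\eps_1)$. Using \eqref{eq:twist}, we find
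\[
v':=\delta_1v=v+\zeta(\eps_1-h)-e=v-\frac{e+\zeta\gamma}{1-\bar\omega},
\]
\[
v'':=D_S^{-1}T_{12}^{-1}v'=\bar\omega v'+(1-\bar\omega)v .
\]
Let $\Theta'$ and $\Theta''$ be the conjugates of $\Theta$ by $\delta_1$ and by $D_S^{-1}T_{12}^{-1}\delta_1$. These two conjugating elements preserve $V_J$. So $\Theta'$ and $\Theta''$ act as $\tau$ on $V_J$, and on $V'$ they are the reflections in $v'$ and $v''$ with eigenvalue $\tau$. In particular
\[
\xi:=(1-\tau)\,\Theta'^ke=(1-\tau)e+\kappa\bar\zeta v',\qquad (1-\tau)\,\Theta''^{-k}e=(1-\tau)e+\kappa\zeta v''.
\]
Since $\kappa(v',v)=(1-\tau)+(1-\beta)$, we have
\[
(\xi,v)=(\bar\zeta-1)(1-\tau)+\bar\zeta(1-\beta)=\bar\zeta-\zeta .
\]
Therefore
\[
\Theta\xi=\xi-\kappa(\xi,v)v=(1-\tau)e+\kappa\big(\bar\zeta v'+(\zeta-\bar\zeta)v\big)=(1-\tau)e+\kappa\zeta v''.
\]
This shows that $g=\Theta''^k\,\Theta\,\Theta'^k\in G$ fixes $e$.

The determinant of $g$ on $V'$ is $\zeta^2\tau=\beta$. As $g$ is trivial on $Ke$ and on $V'/\langle e,\gamma\rangle$, it sends $\gamma$ to $\beta\gamma$ modulo $Ke$. It also acts as $\zeta^2\tau=\beta$ on $V_J$. So $g$ is the scalar $\beta$ on $W_S=K\gamma\oplus V_J$, and $\beta\in E_S$ by Lemma \ref{lem:field}(3).
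\end{proof}

\subsection{Proof of Theorem \ref{thm:arith}}
Since $N\geq7$, we may assume $|S|\geq4$. We verify the hypothesis of Proposition \ref{prop:crit}. By Proposition \ref{prop:inf}, we may assume that $G_S$ has finite image in $\GL(W_S)$.

If $|S'|=2$, then $|S|\geq5$. By Theorem \ref{thm:finite}, Proposition \ref{prop:six} applies after reordering $S$. So let $|S'|\geq3$. By Proposition \ref{prop:coprime}, we may also assume that $d_0=\gcd(d_S,d_{S'})\geq3$.

We claim that $\alpha_J\in K_{S'}$ for some nonempty $J\subsetneq S$. This is clear if some $\alpha_J$ equals $-1$, which is the case for $|S|\geq5$ by Theorem \ref{thm:finite}. Suppose that $|S|=4$ and no $\alpha_J$ equals $-1$. The image of $G_S$ in $\mathrm{PGL}_2(\CC)$ is finite, and is not cyclic by irreducibility. It is generated by the $T_{ij}$, whose orders there are those of the $\alpha_i\alpha_j$. These orders exceed $2$, so the image is not dihedral. Hence it is $A_4$, $S_4$ or $A_5$, and the orders belong to $\{3,4,5\}$. The identity
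\[
\alpha_i^2=(\alpha_i\alpha_j)(\alpha_i\alpha_k)(\alpha_j\alpha_k)^{-1}
\]
shows that $d_S$ divides twice their least common multiple. So $d_0$ is divisible by some $q\in\{3,4,5\}$, and $q$ is the order of some $\alpha_i\alpha_j$. This number lies in $K_{S'}$, which proves the claim.

Reorder $S$ so that $J$ consists of its last elements. Then $e=r_{S\setminus J}+\alpha_Jr_J$, and \eqref{eq:twist} gives
\[
(D_{J\cup\{m+1\}}e,e)=(1-\alpha_J)(1-\alpha_{m+1})\in K_{S'}^\times .
\]
By Lemma \ref{lem:units} with $I=S'$, the field $E_S$ contains $K_{S'}^+$, as well as $K_S$. An automorphism $\zeta_d\mapsto\zeta_d^k$ fixing both fields has $k\equiv1\pmod{d_S}$ and $k\equiv\pm1\pmod{d_{S'}}$. The minus sign is impossible since $d_0\geq3$. So the automorphism is trivial, and $E_S=K$. \qed

\section{Commensurability Invariant: Hermitian Forms}\label{sec:class}
For a rational tuple, multiplying the skew-Hermitian form by a purely imaginary element of $K_\mu$ gives a Hermitian space $(V_\mu,h_\mu)$ of signature $(1,n)$. Two Hermitian spaces over $K$ are \emph{conformal} if they become isometric after one form is multiplied by an element of $F^\times$.

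\begin{prop}[Yu--Zheng]\label{prop:yz}
Let $\mu,\nu$ be rational Deligne--Mostow tuples of length $n+3\geq5$. Conditions {\rm(a)--(c)} of Theorem \ref{thm:main} hold if and only if $K_\mu=K_\nu$ and $h_\mu,h_\nu$ are conformal. They hold whenever $\mu\sim\nu$.
\end{prop}

\begin{proof}
By \cite[\S6.3]{YZ}, commensurable monodromy groups, discrete or not, have the same cyclotomic field and conformal forms. By \cite[\S6.1]{YZ}, two forms are conformal exactly when their signatures agree up to reversal at each real place and, in even rank, their determinants agree modulo norms.

Under $\zeta_d\mapsto\zeta_d^k$, the signature of $h_\mu$ is $(s-1,n+2-s)$ up to reversal, where $s=\sum_i\{k\mu_i\}$. This gives (b). By \cite[\S7.2]{YZ}, the determinant of the skew-Hermitian form is, modulo norms, the inverse of
\[
\prod_i(1-\alpha_i)=(-2\sqrt{-1})^{N}\prod_i\sin(\pi\mu_i).
\]
This gives (c).
\end{proof}

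\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions are necessary by Proposition \ref{prop:yz}. If they hold, there is a $K$-linear similitude $V_\mu\to V_\nu$. Its factor is positive in $\RR$, since both forms have signature $(1,n)$ and $n\neq1$. So it induces a conjugation in $\PU(1,n)$. After this conjugation, the two integral unitary groups are the stabilizers of two $\calO_K$-lattices in one Hermitian space, and hence are commensurable. Theorem \ref{thm:arith} now gives $\mu\sim\nu$.

For the last assertion, consider the pairs
\[
\tfrac1{12}(4,4,4,5,7),\quad\tfrac1{12}(4,4,4,1,11)\qquad\text{and}\qquad
\tfrac1{12}(3,3,3,3,5,7),\quad\tfrac1{12}(3,3,3,3,1,11).
\]
All four tuples have a cusp and field $\QQ(\zeta_{12})$. Two weights $b,1-b$ contribute zero to the sum in (b), and contribute the norm $|1-e^{2\pi\sqrt{-1}b}|^2/4$ to the product in (c). So each pair satisfies (a)--(c). In each pair the first tuple is among the $104$ discrete ones and the second is not, see \cite[Table 2]{YZ}. Hence the two groups are not commensurable.
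\end{proof}

\section{Commensurability Invariant: Definite Conjugates}\label{sec:generic}
We prove Theorem \ref{thm:generic} using only the set of places at which the Hermitian form is definite. This is part of the signature spectrum of Deraux--Parker--Paupert \cite{DPP}. Put
\[
\TT=\Big\{x\in(\RR/\ZZ)^N\ \Big|\ \sum x_i=0\Big\},
\]
and let $\Omega\subset\TT$ be the set where all $x_i\neq0$ and $\sum\{x_i\}\in\{1,N-1\}$. Membership in $\Omega$ is locally constant where no coordinate vanishes. If $\mu\sim\nu$, Proposition \ref{prop:yz} gives
\begin{equation}\label{eq:def}
k\mu\in\Omega\iff k\nu\in\Omega\qquad\text{for all $k$ prime to the denominators.}
\end{equation}

\begin{lem}\label{lem:coset}
Let $X\subset\TT\times\TT$ be a coset of a connected closed subgroup. Suppose that $X$ maps onto the first factor, and that no coordinate vanishes identically on $X$. Suppose also that $x\in\Omega\iff y\in\Omega$ at every point $(x,y)\in X$ with nonzero coordinates. Then, after permuting the $y_j$, either $y=x$ on $X$ or $y=-x$ on $X$.
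\end{lem}

\begin{proof}
Let $C$ be a component of $\{x_i=0\}\subset X$. It maps onto the connected torus $\{x_i=0\}\subset\TT$. So it has a nonempty open subset where the other $x_l$ are nonzero and $\sum\{x_l\}=1$. Near a point of this subset, $x\in\Omega$ on exactly one side of $C$. Some $y_j$ must therefore vanish at that point. It follows that some $y_j$ vanishes on all of $C$.

For this $j$, the differential $dy_j$ is a nonzero multiple of $dx_i$. The $N$ differentials $dx_i$ are pairwise non-proportional, and there are only $N$ coordinates $y_j$. Thus $j$ depends only on $i$, and after a permutation $j=i$. Now $y_i$ vanishes on the whole fiber $\{x_i=0\}$, so $y_i=k_ix_i$ on $X$ for a nonzero integer $k_i$. The relation $\sum y_i=0$ forces all $k_i$ to equal one integer $k$.

Consequently, for almost all $x$ and all $s\geq1$, we have $x\in\Omega\iff k^sx\in\Omega$. If $|k|\geq2$, multiplication by $k^s$ maps any nonempty open set onto $\TT$ for large $s$. Applied to an open set disjoint from $\Omega$, this gives a contradiction. So $k=\pm1$.
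\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The Deligne--Mostow tuples killed by a given nontrivial character of $\TT$ lie in finitely many affine hyperplanes. So if the theorem fails, there are pairs $z_s=(\mu^s,\nu^s)$ of rational tuples such that $\mu^s\sim\nu^s$, the tuple $\nu^s$ is not a permutation of $\mu^s$, and each nontrivial character of $\TT$ kills only finitely many $\mu^s$.

Pass to a subsequence so that, for each character $\chi$ of $\TT\times\TT$, either $\chi(z_s)$ is eventually constant or its order tends to infinity. The characters of the first kind form a saturated subgroup $M$. Its annihilator $Y$ is a connected torus. Since $M$ is finitely generated, we may assume that all $z_s$ lie in one coset $X$ of $Y$. No nontrivial character of the first factor lies in $M$, because a power of it would kill all $\mu^s$. So $X$ maps onto the first factor.

Let $\rho_s$ be the uniform probability measure on the generators of the cyclic group $\langle z_s\rangle$. If $\chi(z_s)$ has order $q$, then $\int\chi\,d\rho_s$ is the average of the primitive $q$th roots of unity, which has absolute value at most $1/\varphi(q)$. These integrals tend to $0$ for $\chi\notin M$ and are independent of $s$ for $\chi\in M$. Hence $\rho_s$ converges weakly to the convolution of $\rho_1$ with the Haar measure of $Y$, whose support contains $X$.

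Every point of $X$ is thus a limit of points to which \eqref{eq:def} applies. So $X$ satisfies the hypotheses of Lemma \ref{lem:coset}. Up to order, either $\nu^s=\mu^s$ or $\nu^s_i=1-\mu^s_i$ for all $i$. The first case was excluded, and the second gives $\sum_i\nu^s_i=N-2\neq2$.
\end{proof}

\section{List of Commensurability Relations}\label{sec:list}
We record three series of relations, obtained from the reflection, duplication and triplication identities for the fractional part.

\begin{cor}
Let $n\geq4$. Suppose that the tuples below are rational Deligne--Mostow tuples of length $n+3$.
\begin{enumerate}
\item We have $(\lambda,b,1-b)\sim(\lambda,b',1-b')$ if and only if the two tuples have the same field.
\item We have $(\lambda,\frac12-2a,a,a+\frac12)\sim(\lambda,\frac12-2a,2a,\frac12)$ if and only if the two tuples have the same field $K$, and either $n$ is even or $2\in N_{K/F}(K^\times)$.
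\item We always have $(\lambda,\frac13-a,a,a+\frac13,a+\frac23)\sim(\lambda,\frac13-a,3a,\frac13,\frac23)$.
\end{enumerate}
\end{cor}

\begin{proof}
All these tuples have a cusp, so Theorem \ref{thm:main} applies. For (1), conditions (b) and (c) were checked at the end of \S\ref{sec:class}. For (2) and (3), condition (b) follows from
\[
\sum_{j=0}^{q-1}\Big(\Big\{x+\frac jq\Big\}-\frac12\Big)=\{qx\}-\frac12,\qquad q=2,3 .
\]
The ratios in (c) are $\frac12$ and $\frac13$ respectively. In (3), both fields are generated by $\omega$, $e^{2\pi\sqrt{-1}a}$ and the $e^{2\pi\sqrt{-1}\lambda_i}$, and $3=|1-\omega|^2$ is a norm.
\end{proof}

\end{document}
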